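\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}

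\title[A Lagrangian obstruction for the pressureless Euler system]{A Lagrangian obstruction to entropy solutions of the multidimensional pressureless Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35L65, 35Q31; Secondary: 35A01, 35D30, 28A80}
\keywords{Pressureless Euler system, entropy solutions, sticky particles, barycentric projection, nonexistence.}

\begin{document}

\begin{abstract}
We prove that in dimension $d\ge5$ the pressureless Euler system may have no entropy solution. We exhibit a compactly supported mass distribution and a smooth initial velocity whose entropy solution is unique up to a finite time and cannot be continued beyond it. The state reached at that time has a continuous velocity and admits no entropy solution, even locally. No stickiness is imposed on the solutions. As a consequence, no sequence of sticky particle systems approximating these data converges to a weak solution.

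The proof represents the state of an entropy solution as the barycenter of a random free trajectory. The data are arranged so that two covariances of this random variable can be read from the position. Every particle is then forced to collide immediately, while the deflections make the collisions impossible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pressureless gases describe matter which moves by inertia and interacts only by contact. They were proposed as a model for the formation of large structures in cosmology \cite{Zel}, and they arise as formal limits of inelastic particle systems and of kinetic equations with strong relaxation. The mass distribution $\rho$ and the velocity $u$ solve
\begin{equation}\label{eq:euler}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)=0\qquad\text{in }(0,T)\times\R^d .
\end{equation}
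Since mass concentrates in finite time, $\rho$ is naturally a measure. Following Bouchut \cite{Bou}, a weak solution is an \emph{entropy solution} if
\begin{equation}\label{eq:entropy}
\partial_t\big(\rho S(u)\big)+\nabla\cdot\big(\rho u\,S(u)\big)\le0
\qquad\text{for every convex }S:\R^d\to\R,
\end{equation}
the inequality being imposed up to the initial time. This condition says that velocities change only by averaging. It allows particles to merge, to exchange a part of their momentum, or to cross without interacting.

For $d=1$, global solutions with general measure data are obtained as limits of finite systems of sticky particles \cite{ERS,Gre,BG}. We refer to \cite{NS,Hynd} for their Lagrangian description and to \cite{HW,HK} for uniqueness under additional conditions.

Much less is known for $d\ge2$. The existence of sticky solutions was claimed in \cite{Sev}, but Bressan and Nguyen \cite{BN} found data for which no sticky solution exists. Their obstruction comes from the requirement that particles must merge whenever they meet. It does not apply to \eqref{eq:entropy}: their basic example consists of countably many particles, whose free motion is an entropy solution. Measure-valued solutions exist for general data \cite{CSW}. Bianchini and Daneri \cite{BD} identified the closure of the sticky particle systems, which they call dissipative solutions, and proved that for a comeager set of data it reduces to a free flow without crossings. For a prescribed datum, these generalized solutions may carry several velocities at the same point, and then an additional stress appears in \eqref{eq:euler}. Recent contributions concern unidirectional or radial flows \cite{AL,CHT} and weak-strong uniqueness \cite{GRSW}.

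To our knowledge, the following questions have remained open in every dimension $d\ge2$.
\begin{enumerate}[label=\rm$\langle$Q.\arabic*$\rangle$]
\item\label{q1} Does every compactly supported measure, with a bounded or even smooth velocity, generate a global entropy solution of \eqref{eq:euler}?
\item\label{q2} Can one always approximate such a datum by finitely many sticky particles so that the evolutions converge to a weak solution of \eqref{eq:euler}?
\end{enumerate}

\subsubsection*{\bfseries Nonexistence of entropy solutions}
Both answers are negative when $d\ge5$. We only need \eqref{eq:entropy} for the functions $S(v)=(\xi\cdot v-\kappa)_+$, see Definition \ref{def:sol}.

\begin{theorem}[Breakdown of entropy solutions]\label{thm:main}
Let $d\ge5$. There exist a compactly supported probability measure $\bar\rho$ on $\R^d$, with bounded density with respect to the surface measure of a smooth three-dimensional submanifold, and a field $\bar u\in C^\infty_c(\R^d;\R^d)$ with the following properties.
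\begin{enumerate}
\item The free flow is the unique entropy solution in $[0,1)$ with datum $(\bar\rho,\bar u)$.
\item If $T>1$, there is no entropy solution in $[0,T)$ with datum $(\bar\rho,\bar u)$.
\item At time $1$ the free flow consists of a compactly supported probability measure and a continuous velocity. No entropy solution starts from this datum, however short the time interval.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:particles} deduces the answer to \ref{q2}. Corollary \ref{cor:dense} shows that the data with no local entropy solution are dense.

\subsubsection*{\bfseries Lagrangian representations}
Our representation resembles the one developed by Cavagnari, Savar\'e and Sodini \cite{CSS} for first order evolutions of probability measures. They parametrize a distribution of positions and velocities by random variables, so that its barycentric projection becomes an expectation, and they test dissipativity along arbitrary couplings instead of optimal ones. They also use spare dimensions to make a perturbed configuration free of collisions. We need no theorem of \cite{CSS}, but both ideas have loose analogues in our treatment of \eqref{eq:euler}.

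Let $L(t,\lambda)$ be the free trajectories issuing from the datum, indexed by a label $\lambda$, and let $V(\lambda)$ be their velocities. The entropy inequalities imply that for almost every $(t,x)$ there is a random label such that
\begin{equation}\label{eq:bary-intro}
x=\E[L(t)],\qquad u=\E[V],\qquad x_1u_2-x_2u_1=\E[L_1V_2-L_2V_1].
\end{equation}
We choose all the free trajectories inside the intersection of two quadrics $\{y=z=0\}$ of space-time, in such a way that \eqref{eq:bary-intro} gives
\[
y(t,x)=\Var(L_1),\qquad z(t,x)=\Cov(L_1,L_2).
\]
Two particles can therefore meet only if their covariances agree.

\subsubsection*{\bfseries Forced collisions and collisionless perturbations}
The first component $s$ of the initial velocity ranges in a Cantor set $K$ of positive measure. Shift the critical time to $0$. At a sequence of times $t_n\downarrow0$, the trajectories whose labels differ in the $n$-th digit of $s$ pass through each other. Every family of trajectories of positive mass then carries two velocities at the same point at arbitrarily small times. Hence almost every particle of an entropy solution must be deflected at once, and $y>0$ for all $t>0$.

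On the other hand, as long as the particles with $s$ in a cell $G$ of $K$ interact only among themselves, the ratio $z/y$ stays between $2\min G$ and $2\max G$. Different cells thus leave $\{y=z=0\}$ inside disjoint cones. The main difficulty is to exclude that an interaction starts from the common vertex of these cones. This follows from a dissipativity estimate for two superposed streams, Lemma \ref{le:two}. We conclude that different cells never interact, so that no particle is deflected at all.

\subsubsection*{\bfseries Contributions and limitations}
Compared with \cite{BN}, Theorem \ref{thm:main} removes the stickiness condition and allows a smooth velocity, at the price of a higher dimension and a singular density. It does not decide \ref{q1} and \ref{q2} for $d=2,3,4$. It makes no assertion about absolutely continuous densities or about weak solutions violating \eqref{eq:entropy}.

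Some ingredients have earlier sources. An infinite regress of collisions at the initial time is the mechanism of \cite{BN}. The description of a cluster by the center of mass of free trajectories goes back to \cite{ERS}, and conditional expectations are used in \cite{Sev,BD,Hynd}. The last identity in \eqref{eq:bary-intro} is a relation between minors, as in the theory of polyconvexity and compensated compactness \cite{Ball,Tar}. Families of lines indexed by digits appear in Kahane's construction of Besicovitch sets \cite{Kah}.

\subsubsection*{\bfseries Plan of the paper}
\textbf{Part \ref{partI}} describes the states that an entropy solution can reach. \textbf{Section \ref{sec:prelim}} contains the definitions and a comparison principle, and \textbf{Section \ref{sec:lines}} introduces the data and the barycentric representation. \textbf{Part \ref{partII}} proves the two incompatible statements: all particles are deflected (\textbf{Section \ref{sec:forced}}), and deflected particles from different cells do not interact (\textbf{Section \ref{sec:forbidden}}). \textbf{Section \ref{sec:end}} concludes the proof and gives the applications.

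\part{The barycentric structure of entropy solutions}\label{partI}

\section{Preliminaries}\label{sec:prelim}

The symbols used most often are listed below.

\medskip
{\small\noindent\begin{tabular}{ll}
$r_+$, $r_-$&positive and negative part of $r\in\R$;\\
$|E|$, $f_\sharp\mu$&Lebesgue measure of $E$, image of the measure $\mu$ under $f$;\\
$\D=\partial_t+v\cdot\nabla_x$&derivative along free motion, acting on functions of $(t,x,v)$;\\
$K$, $\Lambda$, $\mm$&the Cantor set, the set of labels and its measure, Section \ref{subsec:data};\\
$L$, $V$&free trajectories and their velocities, \eqref{eq:lines};\\
$y$, $z$, $q$&the polynomials in \eqref{eq:yzq};\\
$\cC_G$&the invariant region of a cell $G$, Definition \ref{def:region}.
\end{tabular}}

\subsection{Entropy solutions}
We call $S:\R^d\to\R$ an \emph{elementary entropy} if it is affine or the positive part of an affine function.

\begin{definition}[Weak and entropy solutions]\label{def:sol}
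Let $\bar\rho$ be a finite nonnegative measure on $\R^d$, let $\bar u\in L^2(\bar\rho;\R^d)$, and let $t_0<T<\infty$. Consider a narrowly continuous curve $(\rho_t)_{t\in[t_0,T)}$ of finite nonnegative measures with $\rho_{t_0}=\bar\rho$, and a Borel field $u$ with $\int_{t_0}^{T'}\!\int|u|^2\de\rho_t\de t<\infty$ for every $T'<T$. The pair $(\rho,u)$ is an \emph{entropy solution} in $[t_0,T)$ with datum $(\bar\rho,\bar u)$ if
\begin{equation}\label{eq:def}
\int_{t_0}^T\!\!\int S(u)\,(\partial_t\psi+u\cdot\nabla\psi)\de\rho_t\de t+\int S(\bar u)\,\psi(t_0,\cdot)\de\bar\rho\ge0
\end{equation}
for every elementary entropy $S$ and every nonnegative $\psi\in C^1_c((-\infty,T)\times\R^d)$. It is a \emph{weak solution} if this holds for every affine $S$.
\end{definition}

For affine $S$, \eqref{eq:def} is an equality and amounts to \eqref{eq:euler}. Once a solution is fixed, functions of $(t,x,v)$ are evaluated at $v=u(t,x)$, and ``a.e.'' refers to the measure $\rho_t\de t$.

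We will use the superposition principle in the following form \cite[Theorem 8.2.1]{AGS}.

\begin{theorem}[Lagrangian parametrization]\label{thm:super}
Let $(\rho_t)_{t\in[t_0,T)}$ be a narrowly continuous curve of probability measures solving $\partial_t\rho+\nabla\cdot(\rho u)=0$ for a bounded Borel field $u$. Then there is a process $(X_t)$ with Lipschitz paths on a probability space $(\Omega,\mathcal B,\P)$ such that $(X_t)_\sharp\P=\rho_t$ for every $t$ and, almost surely, $\dot X_t=u(t,X_t)$ for a.e.~$t$.
\end{theorem}

\subsection{A comparison principle}
In this subsection $(\rho,u)$ is an entropy solution in $[t_0,T)$ such that $\bar\rho$ has compact support and $|\bar u|\le M$.

Choose in \eqref{eq:def} the entropies $(\pm v_i-M)_+$ and the test functions $\theta(t)\chi(x/R)$, with $\chi=1$ near the origin, and let $R\to\infty$. This gives $|u_i|\le M$ a.e. By Theorem \ref{thm:super}, all the measures $\rho_t$ are then supported in a fixed ball, so test functions need not have compact support in $x$.

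\begin{lemma}[Entropies with variable coefficients]\label{le:variable}
Let $I\subset(t_0,T)$ be an open interval. Let $\psi(t,x)\ge0$ and $h(t,x,v)$ be of class $C^1$ for $t\in I$, with $h$ affine in $v$. Then $F:=\psi\,h_+^2$ satisfies
\begin{equation}\label{eq:variable}
\frac{\mathrm d}{\mathrm dt}\int F\de\rho_t\le\int\D F\de\rho_t\qquad\text{in }\mathscr D'(I).
\end{equation}
If $\psi$ and $h$ are of class $C^1$ for all $t\in\R$, then also
\begin{equation}\label{eq:variable0}
\int F\de\rho_t\le\int F(t_0,x,\bar u)\de\bar\rho+\int_{t_0}^t\!\int\D F\de\rho_r\de r\qquad\text{for a.e.~}t\in(t_0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $H:=\theta(t)\chi(x)F$, where $\theta,\chi$ are nonnegative $C^1$ cutoffs and $\chi=1$ near the supports of the measures $\rho_t$. We take $\theta$ supported in $I$ for \eqref{eq:variable}, and in $(-\infty,T)$ for \eqref{eq:variable0}. For a standard mollifier $\omega_\eps$ in $\R^{1+d}$ set
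\[
H_\eps(t,x,v):=\int\omega_\eps(t-t',x-x')\,H(t',x',v)\de t'\de x'.
\]
Since $h_+^2=2\int_0^\infty(h-r)_+\de r$, the function $H_\eps$ is an integral, with nonnegative weights, of products of a test function and an elementary entropy. Integrating \eqref{eq:def} we get
\[
\int_{t_0}^T\!\!\int\D H_\eps\de\rho_t\de t+\int H_\eps(t_0,x,\bar u)\de\bar\rho\ge0
\]
for small $\eps$. Both $H_\eps\to H$ and $\D H_\eps\to\D H$ uniformly for bounded $v$, so $H$ satisfies the same inequality. The statement follows since $\theta$ is arbitrary.
\end{proof}

We say that a property of $(t,x,u)$ holds \emph{at the start of} an interval $I=(t',t'')$ in either of two cases: it holds a.e.~for $t$ in some subinterval $(t',t'+\eps)$; or $t'=t_0$, the functions involved are of class $C^1$ for all times, and it holds $\bar\rho$-a.e.~for $(t_0,x,\bar u)$.

\begin{corollary}[Comparison]\label{cor:comparison}
In the setting of Lemma \ref{le:variable}, suppose that for $t\in I$ we have $\D\psi\le0$ a.e., and $\D h\le0$ a.e.~on $\{\psi>0\}$. If $h\le0$ on $\{\psi>0\}$ at the start of $I$, then $h\le0$ a.e.~on $\{\psi>0\}$ throughout $I$.
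\end{corollary}

\begin{proof}
We have $\D F=h_+^2\,\D\psi+2\psi h_+\D h\le0$ a.e., so Lemma \ref{le:variable} gives $F=0$ a.e.
\end{proof}

\section{A family of free trajectories and its barycenters}\label{sec:lines}

From now on $d\ge5$. We place the critical time at $t=0$, so the smooth datum of Theorem \ref{thm:main} is assigned at $t=-1$.

\subsection{Construction of the data}\label{subsec:data}
For $n\ge1$ we set
\[
\delta_n:=2^{-n-1}+4^{-n},\qquad t_n:=16^{-n^2},\qquad \tau_n:=\tfrac14t_n\delta_n,
\]
and we define
\[
K:=\Big\{\sum_{n\ge1}\epsilon_n\delta_n:\ \epsilon_n\in\{0,1\}\Big\}\subset[0,1].
\]
We have $\delta_n\le2^{-n}$ and $\sum_{k>n}\delta_k=2^{-n-1}+\frac134^{-n}=\delta_n-\frac234^{-n}$. Hence $s\in K$ determines its digits $\epsilon_n$, and $|K|=1/2$.

A \emph{cell} of generation $n\ge0$ is the subset of $K$ obtained by fixing $\epsilon_1,\dots,\epsilon_n$. Its diameter is at most $2^{-n}$, and the convex hulls of two such cells are at distance at least $\frac234^{-n}$. A cell $G$ of generation $n-1$ is the union of its \emph{children} $A$, where $\epsilon_n=0$, and $B=A+\delta_n$. They satisfy $\max A<\min B$.

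Choose $e_n\in C^\infty(\R;[0,1])$ equal to the digit $\epsilon_n$ on $K$, with $|e_n'|\le3\cdot4^n$ and $|e_n^{(j)}|\le C_j4^{nj}$ for every $j$. The functions
\[
\phi_n:=-\sum_{k>n}t_k\delta_ke_k\quad(n\ge0),\qquad \phi:=\phi_0,
\]
are smooth, and $|\phi_n'|\le3\sum_{k>n}2^kt_k\le2^{n+3}t_{n+1}$. Since $t_{n+1}=2^{-8n-4}t_n$ and $\tau_n\ge2^{-n-3}t_n$, we obtain
\begin{equation}\label{eq:phi}
|\phi'|\le\tfrac12,\qquad\quad |\phi_n'|\le\tfrac12\tau_n\quad\text{and}\quad-\tau_n\le\phi_n\le0\quad\text{for }n\ge1 .
\end{equation}
If $A,B$ are the children of a cell of generation $n-1$, there is a constant $\alpha$ such that
\begin{equation}\label{eq:children}
\phi=\alpha+\phi_n\ge\alpha-\tau_n\ \text{ on }A,\qquad
\phi=\alpha-4\tau_n+\phi_n\le\alpha-4\tau_n\ \text{ on }B .
\end{equation}
In particular $\phi$ is strictly decreasing on $K$.

For $\lambda=(s,a,b)\in\R^3$ we define $L(t,\lambda)\in\R^d$ by
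\begin{equation}\label{eq:lines}
\begin{gathered}
L_1:=\phi(s)+ts,\qquad L_2:=a+ts^2,\qquad L_3:=b+ts^3,\\
L_4:=L_1^2-tL_2=\phi(s)^2+t\big(2s\phi(s)-a\big),\\
L_5:=L_1L_2-tL_3=a\phi(s)+t\big(as+s^2\phi(s)-b\big),
\end{gathered}
\end{equation}
and $L_j:=0$ for $j>5$. Each $L(\cdot,\lambda)$ is a straight line, whose velocity $V(\lambda)$ has first components $(s,s^2,s^3)$. For fixed $t$ and $s$, both $L$ and $V$ are affine in $(a,b)$. Moreover
\begin{equation}\label{eq:digits}
L_1(t,\lambda)=\sum_{n\ge1}\epsilon_n\delta_n\,(t-t_n)\qquad\text{if }s\in K .
\end{equation}

For a cell $G$ we put $\Lambda_G:=G\times[0,1]^2$. We write $\Lambda:=\Lambda_K$ and denote by $\mm$ the normalized Lebesgue measure on $\Lambda$. If $t\le0$, then $s\mapsto\phi(s)+ts$ is strictly decreasing on $K$, so $L(t,\cdot)$ is injective on the compact set $\Lambda$. The formulas
\begin{equation}\label{eq:free}
\bar\rho_t:=L(t,\cdot)_\sharp\mm,\qquad \bar u_t\big(L(t,\lambda)\big):=V(\lambda),\qquad -1\le t\le0,
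\end{equation}
therefore define a probability measure and a continuous field on its support. We call \eqref{eq:free} the \emph{free flow}. By the chain rule along each line, it satisfies
\begin{equation}\label{eq:free-eq}
\int_{-1}^0\!\int S(\bar u_t)(\partial_t\psi+\bar u_t\cdot\nabla\psi)\de\bar\rho_t\de t
=\Big[\int S(\bar u_t)\,\psi(t,\cdot)\de\bar\rho_t\Big]_{t=-1}^{t=0}
\end{equation}
for every continuous $S$ and every $\psi$ of class $C^1$.

\subsection{Lagrangian representation of barycenters}
We introduce the polynomials
\begin{equation}\label{eq:yzq}
y:=x_4+tx_2-x_1^2,\qquad z:=x_5+tx_3-x_1x_2,\qquad q:=v_2-v_1^2 .
\end{equation}
By \eqref{eq:lines}, $y$ and $z$ vanish along every line $L(\cdot,\lambda)$. The functions $\D y$ and $\D z$ are affine in $v$, and
\begin{equation}\label{eq:second}
\D^2y=2q,\qquad \D^2z=2(v_3-v_1v_2).
\end{equation}

\begin{definition}[$G$-barycenters]\label{def:bary}
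Let $G$ be a cell. A point $(t,x,v)$ is a \emph{$G$-barycenter} if there is a random variable $\lambda=(s,a,b)$ with values in $\Lambda_G$ such that $L=L(t,\lambda)$ and $V=V(\lambda)$ satisfy
\begin{equation}\label{eq:bary}
x=\E[L],\qquad v=\E[V],\qquad x_1v_2-x_2v_1=\E[L_1V_2-L_2V_1].
\end{equation}
\end{definition}

The map $J(t,x,v):=(x-tv,\,v,\,x_1v_2-x_2v_1)$ is affine in $v$ and satisfies $\D J=0$. A point is a $G$-barycenter exactly when its image under $J$ lies in the compact convex set
\[
\mathcal K_G:=\operatorname{co}\big\{J(0,L(0,\lambda),V(\lambda)):\lambda\in\Lambda_G\big\}.
\]

\begin{lemma}[Covariances]\label{le:cov}
Let $(t,x,v)$ be a $G$-barycenter, represented as in \eqref{eq:bary}. Then
\begin{equation}\label{eq:cov}
y=\Var(L_1),\qquad \D y=2\Cov(L_1,s),\qquad \D z=2\Cov(L_1,s^2),\qquad q=\Var(s),
\end{equation}
and
\begin{equation}\label{eq:cone2}
\D^2y\ge0,\qquad 2(\min G)\,\D^2y\le\D^2z\le2(\max G)\,\D^2y .
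\end{equation}
\end{lemma}

\begin{proof}
For every $r\in\R$ we have $x+(r-t)v=\E[L(r,\lambda)]$. By \eqref{eq:lines}, the values of $y$ and $z$ at time $r$ at this point are $\Var(L_1(r))$ and $\Cov(L_1(r),L_2(r))$. Differentiating at $r=t$ gives the formula for $\D y$, together with
\[
\D z=\Cov(s,L_2)+\Cov(L_1,s^2).
\]
The last identity in \eqref{eq:bary} says that these two covariances are equal. Clearly $q=\Var(s)$ and $v_3-v_1v_2=\Cov(s,s^2)$. If $s'$ is an independent copy of $s$, then \eqref{eq:second} becomes
\[
\D^2y=\E\big[(s-s')^2\big],\qquad \D^2z=\E\big[(s+s')(s-s')^2\big],
\]
and \eqref{eq:cone2} follows.
\end{proof}

\begin{definition}[Invariant regions]\label{def:region}
We denote by $\cC_G$ the set of $G$-barycenters at which $W\le0$ and $\D W\le0$ for each of the three functions
\[
W=-y,\qquad W=z-2(\max G)\,y,\qquad W=2(\min G)\,y-z .
\]
\end{definition}

The set $\cC_G$ contains $(t,L(t,\lambda),V(\lambda))$ for every $t$ and every $\lambda\in\Lambda_G$.

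\begin{proposition}[Invariance]\label{prop:inv}
Let $(\rho,u)$ be an entropy solution in $[t_0,T)$ whose datum has compact support and bounded velocity, and let $G$ be a cell. Let $\psi(t,x)\ge0$ be of class $C^1$ and satisfy $\D\psi\le0$ a.e., for $t$ in an open interval $I\subset(t_0,T)$. If $(t,x,u)\in\cC_G$ on $\{\psi>0\}$ at the start of $I$, then $(t,x,u)\in\cC_G$ a.e.~on $\{\psi>0\}$ throughout $I$.

In particular, if the datum is concentrated on the pairs $(L(t_0,\lambda),V(\lambda))$ with $\lambda\in\Lambda_G$, then $(t,x,u)\in\cC_G$ a.e.
\end{proposition}

\begin{proof}
Write $\mathcal K_G$ as a countable intersection of half-spaces $\{\ell\le0\}$ and apply Corollary \ref{cor:comparison} to each $h=\ell\circ J$. We find that $(t,x,u)$ is a $G$-barycenter a.e.~on $\{\psi>0\}$. By \eqref{eq:cone2}, each $W$ of Definition \ref{def:region} then satisfies $\D^2W\le0$ a.e.~on this set. We apply Corollary \ref{cor:comparison} to $h=\D W$, and then once more to $h=W$. The last assertion is the case $\psi=1$.
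\end{proof}

\part{Forced and forbidden collisions}\label{partII}

\section{The mass which is not deflected}\label{sec:forced}

In this section $t_0\in\{-1,0\}$ and $(\rho,u)$ is an entropy solution in $[t_0,T)$ with datum $(\bar\rho_{t_0},\bar u_{t_0})$. By Proposition \ref{prop:inv}, $(t,x,u)\in\cC_K$ a.e. In particular
\begin{equation}\label{eq:signs}
0\le u_1\le1,\qquad q\ge0,\qquad y\ge0,\qquad \D y\ge0\qquad\text{a.e.}
\end{equation}

\subsection{Uniqueness up to the critical time}
At a $K$-barycenter with $q=0$ the random variable $s$ is constant. Since $L$ and $V$ are affine in $(a,b)$, we then have
\begin{equation}\label{eq:pure}
(x,v)=\big(L(t,\hat\lambda),V(\hat\lambda)\big),\qquad\text{where}\quad
\hat\lambda(t,x,v):=(v_1,\,x_2-tv_1^2,\,x_3-tv_1^3)\in\Lambda .
\end{equation}
The undeflected mass is thus described, for a.e.~$t$, by the measure on $\Lambda$
\[
\mm_t:=\hat\lambda\big(t,\cdot,u(t,\cdot)\big)_\sharp\big(\mathbf 1_{\{q=0\}}\rho_t\big).
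\]

\begin{lemma}[Deflections are irreversible]\label{le:monotone}
For all $t<t'$ outside a negligible subset of $(t_0,T)$ we have $\mm_{t'}\le\mm_t\le\mm$.
\end{lemma}

\begin{proof}
For $\sigma\in\R$ and $\eps\in(0,1)$ consider the elementary entropy
\[
S_{\sigma,\eps}(v):=(\eps^2-v_2+2\sigma v_1-\sigma^2)_+=\big(\eps^2-q-(v_1-\sigma)^2\big)_+ ,
\]
which satisfies $\int S_{\sigma,\eps}(v)\de\sigma=\frac43(\eps^2-q)_+^{3/2}$. Given a nonnegative $\zeta\in C^1_c(\R^3)$, set
\[
F_\eps(t,x,v):=\frac3{4\eps^3}\int S_{\sigma,\eps}(v)\,\zeta(\sigma,x_2-t\sigma^2,x_3-t\sigma^3)\de\sigma .
\]
Integrating \eqref{eq:def} with respect to $\sigma$, we see that $F_\eps$ satisfies \eqref{eq:variable} in $(t_0,T)$, as well as \eqref{eq:variable0}.

On the set of $K$-barycenters, $F_\eps$ is uniformly bounded and converges pointwise to $\mathbf 1_{\{q=0\}}\,\zeta(\hat\lambda)$ as $\eps\downarrow0$. If $S_{\sigma,\eps}(v)>0$ at such a point, then $\E[(s-\sigma)^2]<\eps^2$, and so $|v_2-\sigma^2|+|v_3-\sigma^3|\le C\eps$. Hence $|\D F_\eps|\le C\eps\|\nabla\zeta\|_\infty$ a.e.

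In the limit, $t\mapsto\int\zeta\de\mm_t$ has a nonpositive distributional derivative and is a.e.~bounded by $\int\zeta\de\mm$. We conclude by letting $\zeta$ vary in a countable set which is dense among the nonnegative continuous functions on $\Lambda$.
\end{proof}

\begin{proposition}[Rigidity before the critical time]\label{prop:before}
Let $t_0=-1$. Then $(\rho,u)$ coincides with the free flow for $t<\min\{0,T\}$. If $T>0$, its restriction to $[0,T)$ is an entropy solution with datum $(\bar\rho_0,\bar u_0)$.
\end{proposition}

\begin{proof}
Since $\phi$ is decreasing on $K$, any two labels in $\Lambda$ satisfy the dissipativity inequality
\[
(L_1-L_1')(s-s')\le t\,(s-s')^2 .
\]
We integrate it along the coupling formed by two independent copies of the random label in \eqref{eq:bary}. By \eqref{eq:cov} this gives $\D y\le2tq$ a.e. Together with \eqref{eq:signs}, it yields $q=0$ a.e.~for $t<0$. For a.e.~such $t$, the measure $\mm_t$ has mass one and is bounded by $\mm$, so $\mm_t=\mm$. The first assertion follows from \eqref{eq:pure} and narrow continuity. The second follows by inserting \eqref{eq:free-eq} into \eqref{eq:def}.
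\end{proof}

\subsection{Instantaneous deflection}
After the critical time, no family of free trajectories of positive mass has a single-valued velocity.

\begin{lemma}[Overlap at all small scales]\label{le:overlap}
Let $E\subset\Lambda$ be a Borel set with $|E|>0$ and let $\tau>0$. There is a nonempty open interval $I\subset(0,\tau)$ such that, for $t\in I$, no function $f:\R^d\to\R$ satisfies $f(L(t,\lambda))=s$ for Lebesgue-a.e.~$\lambda=(s,a,b)\in E$.
\end{lemma}

\begin{proof}
For $s\in K$ let $s^*$ be obtained by changing the $n$-th digit, and set
\[
R_n(s,a,b):=\big(s^*,\ a+t_n(s^2-s^{*2}),\ b+t_n(s^3-s^{*3})\big).
\]
This is an involution of $K\times\R^2$ which preserves the Lebesgue measure. By \eqref{eq:lines} and \eqref{eq:digits} we have $L(t_n,R_n\lambda)=L(t_n,\lambda)$.

The maps $R_n$ converge uniformly to the identity. Approximating $\mathbf 1_E$ in $L^1$ by continuous functions, we get $|E\cap R_nE|\to|E|$. We can thus fix $n$ with $t_n<\tau$, and children $A,B$ of a cell of generation $n-1$, such that
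\[
|R_n(E_A)\cap E_B|>0,\qquad E_A:=E\cap\Lambda_A,\quad E_B:=E\cap\Lambda_B .
\]

Let $\Psi^A_t$ and $\Psi^B_t$ be the maps $\lambda\mapsto(L_1,L_2,L_3)$ in which $\phi$ is replaced by $\alpha+\phi_n$ and by $\alpha-4\tau_n+\phi_n$, as in \eqref{eq:children}. By \eqref{eq:phi}, for $t>\tau_n/2$ they are diffeomorphisms of $\R^3$ depending smoothly on $t$. The same holds for $R^t:=(\Psi^B_t)^{-1}\circ\Psi^A_t$, and $R^{t_n}=R_n$ on $\Lambda_A$. The function $t\mapsto|R^t(E_A)\cap E_B|$ is therefore continuous, and it is positive in an open interval $I\subset(0,\tau)$ containing $t_n$.

Let $t\in I$. If $\lambda\in E_A$ and $R^t\lambda\in E_B$, the two labels have different values of $s$. They have the same position at time $t$, because $L$ is determined by $t$ and by its first three components. Since $R^t$ and its inverse preserve negligible sets, $f$ cannot exist.
\end{proof}

\begin{proposition}[All the mass is deflected]\label{prop:deflected}
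If $t_0=0$, then $q>0$ and $\D y>0$ a.e.
\end{proposition}

\begin{proof}
Suppose that $\{q=0\}$ is not negligible. Then $\mm_\tau\ne0$ for some $\tau>0$ outside the exceptional set of Lemma \ref{le:monotone}. The set $E$ where the density of $\mm_\tau$ with respect to $\mm$ is positive satisfies $|E|>0$. For a.e.~$t<\tau$ we have $\mm_t\ge\mm_\tau$, and \eqref{eq:pure} gives $u_1(t,L(t,\lambda))=s$ for $\mm_t$-a.e.~$\lambda$. This identity then holds for Lebesgue-a.e.~$\lambda\in E$, which contradicts Lemma \ref{le:overlap}. Hence $q>0$ a.e.

We now apply \eqref{eq:variable0} to $F:=\eps^{-1}(\eps-\D y)_+^2$. On the datum $F=\eps$, and by \eqref{eq:second}
\[
\D F=-4\,(1-\D y/\eps)_+\,q .
\]
It follows that $4\iint_{\{\D y=0\}}q\de\rho_t\de t\le\eps$ for every $\eps>0$. So $\{\D y=0\}$ is negligible, and we conclude by \eqref{eq:signs}.
\end{proof}

\section{Collisionless evolution of the deflected mass}\label{sec:forbidden}

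In this section $(\rho,u)$ is an entropy solution in $[0,T)$ with datum $(\bar\rho_0,\bar u_0)$, and $(X_t)$ is given by Theorem \ref{thm:super}. Proposition \ref{prop:deflected} shows that, almost surely,
\begin{equation}\label{eq:positive}
t\mapsto y(t,X_t)\ \text{ is strictly increasing, and hence positive in }(0,T).
\end{equation}
For a cell $G$ we define the event $\Omega_G:=\{X_0\in L(0,\Lambda_G)\}$ and the measures
\[
\rho^G_t:=(X_t)_\sharp\big(\mathbf 1_{\Omega_G}\P\big).
\]
If $A,B$ are the children of $G$, then $\rho^G=\rho^A+\rho^B$.

\begin{definition}[Isolated cells]
A cell $G$ is \emph{isolated in $[0,\tau)$} if $(\rho^G,u)$ is an entropy solution in $[0,\tau)$ with datum $(\rho_0^G,\bar u_0)$.
\end{definition}

By Proposition \ref{prop:inv}, an isolated cell satisfies
\begin{equation}\label{eq:isolated}
(t,x,u)\in\cC_G\qquad\text{for $\rho^G_t\de t$-a.e.~$(t,x)$ with }t<\tau .
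\end{equation}
The main result of the section is the following. Its proof is given in Section \ref{subsec:proof}.

\begin{theorem}[Different cells do not interact]\label{thm:isolated}
Every cell is isolated in $[0,T)$.
\end{theorem}

\subsection{A dissipativity estimate for two streams}
Fix a cell $G$ of generation $n-1$, with children $A,B$, and let $\alpha$ be as in \eqref{eq:children}. By \eqref{eq:phi}, for $t>\tau_n/2$ the maps
\[
s\mapsto\alpha+\phi_n(s)+ts,\qquad s\mapsto\alpha-4\tau_n+\phi_n(s)+ts
\]
are diffeomorphisms of $\R$. Their inverses $s_A(t,\cdot)$ and $s_B(t,\cdot)$ are smooth in both variables, and they are $2/\tau_n$-Lipschitz for $t\ge\tau_n$. They are the first velocity components of the two free streams. We set
\[
g:=\min B-\max A>0,\qquad c:=\min B+\max A,
\]
\[
w(t,x):=\frac{z-c\,y}{g},\qquad k(t,x):=\frac{s_A(t,x_1)+s_B(t,x_1)-c}{g}.
\]
Since $2\max A=c-g$ and $2\min B=c+g$, Definition \ref{def:region} gives
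\begin{equation}\label{eq:sides}
w\le-y\quad\text{on }\cC_A,\qquad w\ge y\quad\text{on }\cC_B .
\end{equation}

\begin{lemma}[Two-stream estimate]\label{le:two}
There is a constant $C>0$, depending on $G$ and $T$, such that at every $G$-barycenter with $\tau_n\le t\le T$
\begin{equation}\label{eq:two}
|\D w-k\,\D y|\le C\,y,\qquad |\D k|\le C .
\end{equation}
\end{lemma}

\begin{proof}
These barycenters form a compact set, which gives the second bound. For the first one, we evaluate $s_A$ and $s_B$ at $(t,x_1)$. By \eqref{eq:cov}, and since $\E[L_1-x_1]=0$,
\[
g\,(\D w-k\,\D y)=\D z-(s_A+s_B)\,\D y=2\,\E\big[(L_1-x_1)(s-s_A)(s-s_B)\big].
\]
On the event $\{s\in A\}$ we have $s=s_A(t,L_1)$, so $|s-s_A|\le2\tau_n^{-1}|L_1-x_1|$, while $|s-s_B|$ is bounded. On $\{s\in B\}$ the roles of the two factors are exchanged. The expectation is thus bounded in absolute value by a multiple of $\E[(L_1-x_1)^2]=y$.
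\end{proof}

The error in \eqref{eq:two} is of order $y$, although $\D y$ can be as large as $\sqrt y$. This is what keeps the ratio $w/y$ under control arbitrarily close to $\{y=0\}$.

\subsection{Proof of Theorem \ref{thm:isolated}}\label{subsec:proof}
The cell $K$ is isolated in $[0,T)$. By induction, it suffices to assume that $G$ is isolated in $[0,T)$ and to prove the same for its children $A,B$. We keep the notation of the previous subsection. In this proof ``a.e.'' refers to $\rho^G_t\de t$. By \eqref{eq:isolated}, the bounds \eqref{eq:two} hold a.e.~for $t\ge\tau_n$.

\claim{1}{$A$ and $B$ are isolated in $[0,\min\{2\tau_n,T\})$.}
Let $t\le2\tau_n$. By \eqref{eq:children} and since $0\le u_1\le1$, the first component of $X_t$ is at least $\alpha-\tau_n$ on $\Omega_A$ and at most $\alpha-2\tau_n$ on $\Omega_B$. It is enough to multiply the test functions in \eqref{eq:def}, written for $\rho^G$, by a cutoff in $x_1$ which separates these two half-spaces.

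\medskip
Let $\tau^*$ be the largest $\tau\le T$ such that $A$ and $B$ are isolated in $[0,\tau)$. It exists because test functions vanish near the final time. Suppose that $\tau^*<T$, so that $\tau^*\ge2\tau_n$. With $C$ as in \eqref{eq:two}, we choose an interval $I=(t',t'')$ such that
\begin{equation}\label{eq:window}
\tau_n<t'<\tau^*<t''<T,\qquad C\,(t''-t')\le\tfrac1{32}.
\end{equation}
On $\{y>0\}$ we write $r:=w/y$.

\claim{2}{For $t\in I$, almost every path in $\Omega_G$ avoids the two sets
\begin{equation}\label{eq:forbidden}
\big\{y>0,\ \ k_++\tfrac18<r<1\big\},\qquad\big\{y>0,\ \ -1<r<-k_--\tfrac18\big\}.
\end{equation}}
Let $\beta\in C^1(\R)$ satisfy $|\beta'|\le1$ and $\xi_+\le\beta(\xi)\le\xi_++\frac1{16}$. For $t\in I$ we set
\[
p:=w-\big(\beta(k)+2C(t-t')\big)\,y,\qquad \psi:=p_+^2 .
\]
Using \eqref{eq:two} together with $y\ge0$, $\D y\ge0$ and $\beta(k)\ge k$, we find that a.e.
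\[
\D p=(\D w-k\,\D y)-\big(\beta(k)-k+2C(t-t')\big)\D y-\big(\beta'(k)\D k+2C\big)y\le Cy-Cy=0 .
\]
Hence $\D\psi\le0$ a.e.

For $t\in(t',\tau^*)$ both children satisfy \eqref{eq:isolated}. By \eqref{eq:sides}, $\psi$ vanishes on $\cC_A$. Therefore $(t,x,u)\in\cC_B$ on $\{\psi>0\}$ at the start of $I$. We apply Proposition \ref{prop:inv} to the solution $(\rho^G,u)$ and to the cell $B$. By \eqref{eq:sides}, it gives $w\ge y$ a.e.~on $\{\psi>0\}$ throughout $I$.

On the first set in \eqref{eq:forbidden} we have $w<y$ and, by \eqref{eq:window}, $\psi>0$. This set is therefore negligible. Since it is open and the paths are continuous, almost every path in $\Omega_G$ avoids it. The second set is treated in the same way, replacing $(w,k,A,B)$ by $(-w,-k,B,A)$.

\claim{3}{There is a smooth function $\chi$ on $\{t\in I,\ y>0\}$, with values in $[0,1]$, which equals $1$ along almost every path in $\Omega_B$ and $0$ along almost every path in $\Omega_A$.}
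Consider a typical path in $\Omega_B$. By \eqref{eq:positive}, $r$ is defined and continuous along it for $t\in I$. By \eqref{eq:isolated} and \eqref{eq:sides}, $r\ge1$ for $t<\tau^*$. By \eqref{eq:two} and \eqref{eq:window}, the oscillation of $k$ along the path in $I$ is less than $\frac18$.

If $k<\frac12$ at some time of $I$, then $k<\frac58$ in all of $I$. Claim 2 forbids the values $r\in(\frac34,1)$, so $r\ge1$ in $I$. Otherwise $k\ge\frac12$ in $I$. Claim 2 then forbids the values $r\in(-1,-\frac18)$, so $r\ge-\frac18$ in $I$. In both cases the pair $(k,r)$ stays in the closed set
\[
\Sigma:=\{r\ge1\}\cup\big\{k\ge\tfrac12,\ r\ge-\tfrac18\big\}\subset\R^2 .
\]
Symmetrically, along almost every path in $\Omega_A$ it stays in $-\Sigma$. The closed sets $\Sigma$ and $-\Sigma$ are disjoint. We take $\chi:=\Theta(k,r)$, where $\Theta\in C^\infty(\R^2;[0,1])$ equals $1$ on $\Sigma$ and $0$ on $-\Sigma$.

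\claim{4}{$A$ and $B$ are isolated in $[0,t'')$.}
By Claim 3 and \eqref{eq:positive}, for $t\in I$ we have $\chi\rho^G_t=\rho^B_t$, and $\D\chi=0$ a.e. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Let $S$ be an elementary entropy and let $\varphi\in C^1_c(I\times\R^d)$ be nonnegative. Then $\varphi\,\chi\,\vartheta(y/\eps)$, extended by zero, is an admissible test function for $(\rho^G,u)$, and \eqref{eq:def} gives
\[
\iint S(u)\,\vartheta(y/\eps)\,\D\varphi\de\rho^B_t\de t+\iint S(u)\,\varphi\,\D\big[\vartheta(y/\eps)\big]\de\rho^B_t\de t\ge0 .
\]
Along almost every path $\vartheta(y/\eps)$ is nondecreasing. The second integral is thus bounded in absolute value by a constant times $\P\{y(t',X_{t'})<2\eps\}$, which tends to $0$ by \eqref{eq:positive}. Letting $\eps\downarrow0$ we obtain
\[
\iint S(u)\,\D\varphi\de\rho^B_t\de t\ge0 .
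\]
The same argument with $1-\chi$ applies to $\rho^A$. A partition of unity in time combines these inequalities with those valid in $[0,\tau^*)$, and the claim follows.

\medskip
Since $t''>\tau^*$, Claim 4 contradicts the definition of $\tau^*$. Hence $\tau^*=T$. \qed

\section{Proof of the main theorem and applications}\label{sec:end}

\subsection{Proof of Theorem \ref{thm:main}}
We take $(\bar\rho,\bar u):=(\bar\rho_{-1},\bar u_{-1})$, with time shifted by one. Since $|\phi'|\le\frac12$, the map $\Psi:\lambda\mapsto(L_1,L_2,L_3)(-1,\lambda)$ is a smooth diffeomorphism of $\R^3$. So $\bar\rho$ has bounded density with respect to the surface measure of the graph
\[
\big\{x_4=x_1^2+x_2,\quad x_5=x_1x_2+x_3,\quad x_j=0\ \text{for }j>5\big\}.
\]
On the support of $\bar\rho$, the field $\bar u$ agrees with the smooth map $V\circ\Psi^{-1}(x_1,x_2,x_3)$, which we multiply by a cutoff.

Item (1) follows from \eqref{eq:free-eq} and Proposition \ref{prop:before}. By the same proposition, item (2) is a consequence of item (3).

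To prove item (3), suppose that $(\rho,u)$ is an entropy solution in $[0,T)$ with datum $(\bar\rho_0,\bar u_0)$. Let $G$ be a cell of generation $n$. Theorem \ref{thm:isolated}, \eqref{eq:isolated} and \eqref{eq:cov} give
\[
q=\Var(s)\le(\operatorname{diam}G)^2\le4^{-n}\qquad\rho^G_t\de t\text{-a.e.}
\]
The measures $\rho^G$ of generation $n$ add up to $\rho$, so $q\le4^{-n}$ a.e.~for every $n$. This contradicts Proposition \ref{prop:deflected}. \qed

\subsection{Applications}
We call \emph{measure-valued entropy solution} in $[0,T)$, with datum $(\bar\rho,\bar u)$, a Borel family $(\Phi_t)_{t\in(0,T)}$ of probability measures on $\R^d\times\R^d$, supported in a fixed compact set, such that
\begin{equation}\label{eq:mv}
\int_0^T\!\!\int S(v)\,\D\psi\de\Phi_t\de t+\int S(\bar u)\,\psi(0,\cdot)\de\bar\rho\ge0
\end{equation}
for all $S$ and $\psi$ as in Definition \ref{def:sol}. Free motion always provides one for a compactly supported datum with bounded velocity. The \emph{barycentric projection} of $(\Phi_t)$ is the pair $(\rho,u)$, where $\rho_t$ is the first marginal of $\Phi_t$ and $u(t,x)$ is the conditional mean of $v$ given $x$. Since it solves the continuity equation, $\rho$ has a narrowly continuous representative \cite[Lemma 8.1.2]{AGS}.

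\begin{corollary}[Sticky particles do not converge to a weak solution]\label{cor:particles}
Let $(\bar\rho,\bar u)$ be the datum of Theorem \ref{thm:main} and let $T>1$.
\begin{enumerate}
\item The barycentric projection of a measure-valued entropy solution in $[0,T)$ with this datum is never a weak solution in $[0,T)$ with this datum.
\item Let $(\rho^N,u^N)$ be finite sticky particle systems of mass one. Suppose that their initial distributions of positions and velocities are supported in a fixed compact set and converge narrowly to $(\mathrm{id},\bar u)_\sharp\bar\rho$. Then no distributional limit point $(\rho,\rho u)$ of $(\rho^N,\rho^Nu^N)$ is a weak solution in $[0,T)$ with datum $(\bar\rho,\bar u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose that the projection $(\rho,u)$ is a weak solution. For $S(v)=v_i$, both \eqref{eq:def} and \eqref{eq:mv} are equalities, valid for test functions of any sign. We choose $\psi=\theta(t)x_i$ near the supports, subtract the two identities and sum over $i$. This gives
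\[
0=\int_0^T\!\theta(t)\int\big(|v|^2-|u(t,x)|^2\big)\de\Phi_t\de t=\int_0^T\!\theta(t)\int|v-u(t,x)|^2\de\Phi_t\de t
\]
for every $\theta\in C^1_c(0,T)$. So $\Phi_t=(\mathrm{id},u(t,\cdot))_\sharp\rho_t$ for a.e.~$t$. Then \eqref{eq:mv} reduces to \eqref{eq:def}, contrary to Theorem \ref{thm:main}.

(2) When sticky particles merge, their new velocity is the weighted mean of the incoming ones. By Jensen's inequality, each $(\rho^N,u^N)$ is an entropy solution. The measures $(\mathrm{id},u^N)_\sharp\rho^N_t\de t$ are supported in a fixed compact set, so every subsequence has a further subsequence converging narrowly. The limit satisfies the linear inequalities \eqref{eq:mv}, and its barycentric projection is the corresponding limit of $(\rho^N,\rho^Nu^N)$. We conclude by (1).
\end{proof}

The last result should be compared with the existence and uniqueness for a comeager set of data proved in \cite{BD}.

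\begin{corollary}[Density of the data without solutions]\label{cor:dense}
Let $d\ge5$. Consider the data $(\bar\rho,\bar u)$, with $\bar\rho$ a compactly supported probability measure and $\bar u$ continuous, which admit no entropy solution in any time interval. The corresponding measures $(\mathrm{id},\bar u)_\sharp\bar\rho$ are dense in the quadratic Wasserstein space over $\R^d\times\R^d$.
\end{corollary}

\begin{proof}
The finite convex combinations $\sum_jm_j\delta_{(x^j,v^j)}$ with $m_j>0$ and distinct positions $x^j$ are dense. Given one of them, replace $\delta_{(x^1,v^1)}$ by the image of $(\mathrm{id},\bar u_0)_\sharp\bar\rho_0$ under $(x,v)\mapsto(x^1+\eps x,v^1+\eps v)$. As $\eps\downarrow0$ we recover the given measure, and for small $\eps$ the new part is at positive distance from the other atoms.

An entropy solution with this datum would have bounded velocity. For a short time a spatial cutoff would then isolate the new part, as in Claim 1 of Section \ref{subsec:proof}. Definition \ref{def:sol} is invariant under multiplication of the mass by a constant and under the change of variables
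\[
(x,v)\mapsto\big((x-x^1-tv^1)/\eps,\ (v-v^1)/\eps\big).
\]
We would obtain an entropy solution with datum $(\bar\rho_0,\bar u_0)$, which Theorem \ref{thm:main} excludes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J.~O. Adeleke and T.~M. Leslie. Unidirectional entropic solutions of the pressureless Euler alignment system. arXiv:2606.11159, 2026.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, Basel, second edition, 2008.

\bibitem{Ball} J.~M. Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.}, 63:337--403, 1977.

\bibitem{BD} S.~Bianchini and S.~Daneri. On the sticky particle solutions to the multi-dimensional pressureless Euler equations. arXiv:2004.06557, 2020.

\bibitem{Bou} F.~Bouchut. On zero pressure gas dynamics. In \emph{Advances in Kinetic Theory and Computing}, pages 171--190. World Scientific, 1994.

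\bibitem{BG} Y.~Brenier and E.~Grenier. Sticky particles and scalar conservation laws. \emph{SIAM J. Numer. Anal.}, 35:2317--2328, 1998.

\bibitem{BN} A.~Bressan and T.~Nguyen. Non-existence and non-uniqueness for multidimensional sticky particle systems. \emph{Kinet. Relat. Models}, 7:205--218, 2014.

\bibitem{CHT} G.~Cao, F.~Huang, and G.~Tang. Radial pressureless Euler flow: structure and stability of absorption at the origin. arXiv:2610.16436, 2026.

\bibitem{CSS} G.~Cavagnari, G.~Savar\'e, and G.~E. Sodini. A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces. arXiv preprint, 2023.

\bibitem{CSW} F.~Cavalletti, M.~Sedjro, and M.~Westdickenberg. A variational time discretization for the compressible Euler equations. arXiv:1411.1012, 2014.

\bibitem{ERS} W.~E, Yu.~G. Rykov, and Ya.~G. Sinai. Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics. \emph{Comm. Math. Phys.}, 177:349--380, 1996.

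\bibitem{Gre} E.~Grenier. Existence globale pour le syst\`eme des gaz sans pression. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 321:171--174, 1995.

\bibitem{GRSW} P.~Gwiazda, D.~N. Reynolds, A.~\'Swierczewska-Gwiazda, and J.~Wo\'znicki. Weak-strong stability and uniqueness of measure-valued solutions to (nonlocal) pressureless Euler-type systems. arXiv:2611.34227, 2026.

\bibitem{HW} F.~Huang and Z.~Wang. Well posedness for pressureless flow. \emph{Comm. Math. Phys.}, 222:117--146, 2001.

\bibitem{Hynd} R.~Hynd. Lagrangian coordinates for the sticky particle system. arXiv:1901.03456, 2019.

\bibitem{HK} R.~Hynd and H.~K. Kim. Uniqueness of pressureless flow. arXiv:2610.11927, 2026.

\bibitem{Kah} J.-P. Kahane. Trois notes sur les ensembles parfaits lin\'eaires. \emph{Enseign. Math.}, 15:185--192, 1969.

\bibitem{NS} L.~Natile and G.~Savar\'e. A Wasserstein approach to the one-dimensional sticky particle system. \emph{SIAM J. Math. Anal.}, 41:1340--1365, 2009.

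\bibitem{Sev} M.~Sever. An existence theorem in the large for zero-pressure gas dynamics. \emph{Differential Integral Equations}, 14:1077--1092, 2001.

\bibitem{Tar} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV}, pages 136--212. Pitman, 1979.

\bibitem{Zel} Ya.~B. Zel'dovich. Gravitational instability: an approximate theory for large density perturbations. \emph{Astron. Astrophys.}, 5:84--89, 1970.

\end{thebibliography}
\end{document}
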